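\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Special K\"ahler geometry and monodromy]{Special K\"ahler geometry and the monodromy of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebraic monodromy group of a non-isotrivial Lagrangian fibration on a projective hyperk\"ahler manifold of dimension $2n$. It is either $Sp_{2n}$ or $SL_2^n$, which answers a question of Varvak. For $n\ge 3$ we show that the second group occurs only for fibrations birational to the Hilbert scheme of an elliptic K3 surface. The proof uses the Donagi-Markman cubic to split the symplectic form on a finite cover, and then studies this splitting along the ramification divisor.
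\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

The variation of the fibres of a complex integrable system is measured locally by the Donagi-Markman cubic and globally by the monodromy group. The aim of this paper is to pass from the first to the second when the total space is a compact hyperk\"ahler manifold. We will find that, apart from isotrivial fibrations and fibrations built from elliptic K3 surfaces, the monodromy is always Zariski dense in the symplectic group.

Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$. Thus $X$ is simply connected and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. A {\em Lagrangian fibration} is a surjective morphism $f:X\to B$ with connected fibres, where $B$ is a normal projective variety and $0<\dim B<2n$. The smooth fibres $X_b$ are abelian varieties of dimension $n$, and $f$ is called {\em isotrivial} if they are all isomorphic. Put $V=H^1(X_b,\QQ)$ and let
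\[
\Gamma\subset Sp(V)
\]
be the monodromy group. The {\em algebraic monodromy group} $G$ is the identity component of the Zariski closure of $\Gamma$ in $Sp(V_\CC)$. It is contained in the Mumford-Tate group of a very general fibre \cite{and}, so it controls the endomorphisms and Hodge classes of that fibre.

Several restrictions on the fibres are known. Oguiso \cite{ogu} showed that the generic fibre has Picard number one over the function field of $B$. Bakker \cite{bak}, following van Geemen and Voisin \cite{gv}, proved Matsushita's conjecture that a non-isotrivial fibration has maximal variation. Varvak \cite{var1} proved that $\Gamma$ then acts irreducibly on $V_\CC$. None of these results decides whether a very general fibre is simple, because $\Gamma$ may permute its factors. In \cite{var2} Varvak studies the Mumford-Tate group of a very general fibre, and is led to the groups
\begin{equation}\label{equ:hk}
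G\cong (Sp_{2h})^k,\quad\quad hk=n.
\end{equation}
He realises every pair $(h,k)$ on a singular symplectic variety, the $k$-th symmetric power of a hyperk\"ahler manifold of dimension $2h$. He then asks which pairs occur on hyperk\"ahler manifolds \cite[Question 2.9]{var2}. Our first result is the answer.

\begin{theorem}\label{thm:main1}
Let $f:X\to B$ be a non-isotrivial Lagrangian fibration on a projective hyperk\"ahler manifold of dimension $2n$. Then
\[
G\cong Sp_{2n}\quad\text{or}\quad G\cong (SL_2)^n.
\]
A pair $(h,k)$ as in (\ref{equ:hk}) occurs if and only if $h=1$ or $k=1$.
\end{theorem}

If $\pi:S\to\PP^1$ is a non-isotrivial elliptic K3 surface, then the induced fibration $S^{[n]}\to Sym^n(\PP^1)=\PP^n$ of the Hilbert scheme has $G\cong (SL_2)^n$. Our second result is a converse. We call two fibrations {\em birational} if there is a birational map of total spaces which takes general fibres to general fibres.

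\begin{theorem}\label{thm:main2}
Suppose that $n\ge 2$ and $G\cong (SL_2)^n$. Then:
\begin{itemize}
\item[(1)] The Picard number of $X$ is at least $3$.
\item[(2)] There are a non-isotrivial elliptic K3 surface $\pi:S\to\PP^1$ and a finite group $\Pi$ of symplectic automorphisms of $S^n$, containing the symmetric group $\fS_n$ and permuting the fibres of $\pi^n$, such that $f$ is birational to $S^n/\Pi\to(\PP^1)^n/\Pi$.
\item[(3)] If $n\ge 3$, we may take $\Pi=\fS_n$. Hence $f$ is birational to $S^{[n]}\to\PP^n$.
\end{itemize}
\end{theorem}

No assumption is made on the deformation type of $X$, on the singular fibres, or on the existence of a section. As a consequence we obtain:

\begin{corollary}\label{cor:main}
Let $f$ be non-isotrivial. Suppose either that $X$ has Picard number $2$, or that $n\ge3$ and $X$ is not birational to the Hilbert scheme of an elliptic K3 surface. Then $\Gamma$ is Zariski dense in $Sp(V_\CC)$. A very general fibre has Mumford-Tate group $GSp_{2n}$, so it is simple, has endomorphism ring $\ZZ$ and has Picard number one.
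\end{corollary}

Birational hyperk\"ahler manifolds are deformation equivalent \cite{huy}. The corollary therefore applies to every non-isotrivial fibration with $n\ge 3$ on a manifold which is not of $K3^{[n]}$ type, whether or not its deformation type is a known one.

\subsection{Relation to the Hitchin system}

Our approach shares its special K\"ahler setting with the work of Baraglia and Huang \cite{bh}. They describe the special K\"ahler geometry of the Hitchin base in terms of periods, and compute the Donagi-Markman cubic \cite{dm} from local data at the ramification points of the spectral cover. A general Lagrangian fibration has no spectral curve. However, if $G$ is not the whole symplectic group, then the symmetry of the cubic forces the special K\"ahler structure to be locally a product of $k\ge2$ factors. Labelling the factors defines a finite cover $X'\to X$, similar to the cameral cover which labels the eigenvalues of a Higgs field. On $X'$ we have
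\[
\sigma=\sigma_1+\dots+\sigma_k,
\]
where each $\sigma_i$ is a holomorphic $2$-form of rank $2h$. Since $X$ is simply connected the cover must ramify, and the global problem is settled by a local calculation along the ramification locus. Two of the $\sigma_i$ must agree there, and this is only possible for $h=1$. A second calculation, in special coordinates, shows that the branch divisor can be contracted. This leads to Theorem \ref{thm:main2}.

The product form (\ref{equ:hk}) is the starting point of Varvak's question and we claim no novelty for it. We include a short proof so that the paper is self-contained. Theorem \ref{thm:main2} is a non-isotrivial counterpart of results of Kim, Laza and Martin \cite{klm}, who study isotrivial fibrations by passing to a finite cover. Quotients of products of K3 surfaces of the kind appearing in (2) were studied by Fujiki \cite{fuj} and Menet \cite{men}.

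\subsection{On the remaining questions}

Our results concern the Zariski closure of $\Gamma$. We do not prove that $\Gamma$ is an arithmetic group when it is Zariski dense, and it would be interesting to know whether thin groups can occur. We also do not determine which groups $\Pi$ occur in Theorem \ref{thm:main2} when $n=2$.

\subsection{Summary of paper}

In \textsection\ref{sec:skg} we recall the special K\"ahler geometry of a Lagrangian fibration. In \textsection\ref{sec:cubic} we derive (\ref{equ:hk}) from the Donagi-Markman cubic. In \textsection\ref{sec:cover} we split the symplectic form on the cameral cover and prove that $h=1$ or $k=1$. In \textsection\ref{sec:branch} we contract the branch divisor in the case $h=1$. In \textsection\ref{sec:k3} we identify the resulting variety with a quotient of a product of K3 surfaces and complete the proofs.

\section{Special K\"ahler geometry}\label{sec:skg}

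\subsection{Review of special coordinates}

By theorems of Matsushita \cite{mat1,mat2}, $B$ has dimension $n$, every fibre of $f$ has dimension $n$, and the smooth fibres are Lagrangian abelian varieties. Let $B^{\reg}$ be a dense Zariski open subset of the smooth locus of $B$ over which $f$ is smooth, and let $X^{\reg}=f^{-1}(B^{\reg})$. We are free to shrink $B^{\reg}$, since this does not change $\Gamma$.

The spaces $H^1(X_b,\QQ)$ form a variation of Hodge structure on $B^{\reg}$, with Gauss-Manin connection $\nabla$. An ample class on $X$ gives a polarisation $Q$. The restriction map $H^2(X,\CC)\to H^2(X_b,\CC)$ has rank one \cite{voi,ogu,mat3}. By the global invariant cycle theorem \cite{del}, its image is the space of $\Gamma$-invariants. Identifying $V$ with $V^*$ by $Q$, we get:
\begin{equation}\label{equ:inv}
\text{every $\Gamma$-invariant alternating form on $V_\CC$ is a multiple of $Q$.}
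\end{equation}

Contracting $\sigma$ with a lift of $u\in T_bB$ gives a holomorphic $1$-form $\phi(u)$ on $X_b$. This defines an isomorphism $\phi:T_bB\to H^{1,0}(X_b)$, and because $\sigma$ is closed we have $d_\nabla\phi=0$ \cite{hit,fre}. Hence for each locally constant family of classes $\gamma\in H_1(X_b,\RR)$ there is a local holomorphic function $z_\gamma$ on $B^{\reg}$ with
\[
dz_\gamma=\int_\gamma\phi .
\]
These are the {\em special coordinates}. At each point, $\gamma\mapsto dz_\gamma$ is a real linear isomorphism $H_1(X_b,\RR)\to T^*_bB$.

\subsection{The symplectic form on the family of tori}

Let $\Lambda\subset T^*B^{\reg}$ be the bundle of lattices formed by the $dz_\gamma$ with $\gamma$ integral. Hamiltonian flows identify
\[
P=T^*B^{\reg}/\Lambda
\]
with the abelian scheme of translations of the fibres, and $X^{\reg}$ is a torsor under $P$. The sections of $\Lambda$ are closed, so the canonical symplectic form of $T^*B^{\reg}$ descends to a form $\sigma_P$. If $\{\gamma_a\}$ is a flat basis of $H_1(X_b,\RR)$ and covectors are written as $\sum_a\vartheta^a dz_{\gamma_a}$ with $\vartheta^a$ real, then
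\begin{equation}\label{equ:angle}
\sigma_P=\sum_a d\vartheta^a\wedge dz_{\gamma_a}.
\end{equation}
In particular, addition $P\times_BP\to P$ pulls $\sigma_P$ back to the sum of its pullbacks from the two factors. We choose the sign of the action so that a local Lagrangian section of $f$ identifies $\sigma$ with $\sigma_P$. For an arbitrary local section $s$, the map $p\mapsto p+s$ then pulls $\sigma$ back to $\sigma_P+s^*\sigma$. The difference map $\delta:X^{\reg}\times_BX^{\reg}\to P$ satisfies
\begin{equation}\label{equ:diff}
\delta^*\sigma_P=pr_1^*\sigma-pr_2^*\sigma .
\end{equation}

\begin{definition}
A holomorphic form on a smooth quasi-projective variety is {\em regular at infinity} if it extends holomorphically to a smooth projective compactification.
\end{definition}

This property does not depend on the compactification. It is preserved by pullback under morphisms and by trace under finite \'etale maps.

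\begin{lemma}\label{lem:nu}
After shrinking $B^{\reg}$, the form $\sigma_P$ is regular at infinity, and there are an integer $m>0$ and an \'etale morphism $\nu:X^{\reg}\to P$ over $B^{\reg}$ with $\nu^*\sigma_P=m\sigma$.
\end{lemma}
\begin{proof}
Choose a multisection $M\subset X^{\reg}$ which is finite and \'etale over $B^{\reg}$, of degree $m$. The restriction of $\delta$ to $X^{\reg}\times_BM$ is a finite \'etale cover of $P$. By (\ref{equ:diff}), $m\sigma_P$ is the trace of a form which is regular at infinity. This gives the first claim.

For $x\in X_b$ put $\nu(x)=\sum_{p\in M_b}(x-p)$. This is an isogeny on each fibre, so $\nu$ is \'etale. By (\ref{equ:diff}),
\[
\nu^*\sigma_P=m\sigma-f^*Tr_{M/B}(\sigma|_M).
\]
The last term is regular at infinity, so it is a multiple of $\sigma$. It is also degenerate, hence zero.
\end{proof}

\section{The Donagi-Markman cubic and the monodromy group}\label{sec:cubic}

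For $u\in T_bB$, let $\kappa_u\in End(V_\CC)$ be the derivative of the period map in the direction $u$. It vanishes on $H^{0,1}$ and sends $\phi(v)$ to the $(0,1)$-part of $\nabla_u\phi(v)$. The equation $d_\nabla\phi=0$ gives
\[
\kappa_u\phi(v)=\kappa_v\phi(u).
\]
Thus $c(u,v,w)=Q(\kappa_u\phi(v),\phi(w))$ is symmetric. This is the Donagi-Markman cubic \cite{dm}, and it vanishes identically precisely when $f$ is isotrivial. We will use it in the form of a symmetric bilinear map
\[
C:V_\CC\times V_\CC\to V_\CC,\quad\quad C(\alpha,\beta)=\kappa_u\beta,\quad\text{where }\phi(u)=\alpha^{1,0}.
\]
Let $\fg$ be the Lie algebra of $G$. It is semisimple \cite[\textsection 4.2]{del}.

\begin{lemma}\label{lem:ing}
For every $\alpha\in V_\CC$ we have $C(\alpha,\,\cdot\,)\in\fg$.
\end{lemma}
\begin{proof}
Pass to a finite \'etale cover of $B^{\reg}$ whose monodromy group is a dense subgroup of $G$. A $G$-invariant tensor is then a global flat section. By the theorem of the fixed part \cite{del} its Hodge components are flat, so it is annihilated by $\kappa_u$. Since $G$ is reductive, an endomorphism which annihilates all $G$-invariant tensors lies in $\fg$.
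\end{proof}

Recall that the {\em first prolongation} of a Lie algebra $\mathfrak h\subset\mathfrak{gl}(U)$ is the space of symmetric bilinear maps $C:U\times U\to U$ with $C(\alpha,\,\cdot\,)\in\mathfrak h$ for all $\alpha$. We need the following consequence of a classification due to Cartan and Kobayashi-Nagano.

\begin{theorem}[\cite{kn}, see also \cite{ms}]\label{thm:cartan}
Let $\mathfrak h\subset\mathfrak{gl}(U)$ be a complex semisimple Lie algebra acting irreducibly. If its first prolongation is non-zero, then $\mathfrak h$ is $\mathfrak{sl}(U)$, or is $\mathfrak{sp}(U)$ for some symplectic form on $U$.
\end{theorem}

\begin{proposition}[cf. \cite{var2}]\label{prop:product}
Suppose $f$ is not isotrivial. Then there is a $Q$-orthogonal decomposition $V_\CC=V_1\oplus\dots\oplus V_k$ into subspaces of the same dimension $2h$ such that
\[
G=Sp(V_1)\times\dots\times Sp(V_k).
\]
The group $\Gamma$ permutes the $V_i$ transitively, and each $V_i$ is a real Hodge substructure.
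\end{proposition}
\begin{proof}
Choose $b$ with $C\ne0$, and write $V_\CC$ as a direct sum of irreducible $\fg$-modules. Suppose $\alpha$ and $\beta$ lie in different summands. By Lemma \ref{lem:ing}, $C(\alpha,\beta)=C(\beta,\alpha)$ lies in both summands, so it is zero. Hence $C$ is non-zero on $V_1\times V_1$ for some summand $V_1$. By Theorem \ref{thm:cartan}, the image of $\fg$ in $\mathfrak{gl}(V_1)$ is special linear or symplectic, and in particular simple.

Let $\fg_1$ be the ideal of elements of $\fg$ which annihilate all the other summands. It contains $C(\alpha,\,\cdot\,)$ for $\alpha\in V_1$, so it is non-zero. It therefore maps isomorphically onto the image of $\fg$ in $\mathfrak{gl}(V_1)$. The subspace $V_1=\fg_1V_\CC$ is $Q$-orthogonal to the space of $\fg_1$-invariants, which is the sum of the other summands. So $Q$ is non-degenerate on $V_1$ and $\fg_1=\mathfrak{sp}(V_1)$.

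Let $\fg_1,\dots,\fg_k$ be the distinct conjugates of $\fg_1$ under $\Gamma$ and let $V_i=\fg_iV_\CC$. Any simple ideal of $\fg$ other than $\fg_i$ commutes with $\fg_i$, so acts trivially on $V_i$ by Schur's lemma. It follows that the $V_i$ are mutually orthogonal. The form which equals $Q$ on $\bigoplus V_i$ and is zero on the orthogonal complement is $\Gamma$-invariant. By (\ref{equ:inv}) we get $V_\CC=\bigoplus V_i$, and hence $\fg=\bigoplus\fg_i$.

The algebra $E=End_G(V)$ is a Hodge substructure of $End(V)$, by the theorem of the fixed part. Its complexification is $\CC^k$, spanned by the projections onto the $V_i$. It has no non-zero nilpotent elements, so it is of type $(0,0)$. Thus each $V_i$ is the sum of its $(1,0)$ and $(0,1)$-parts, and both are non-zero because both are isotropic. Complex conjugation permutes the $V_i$. Since $Q(\alpha,\overline\alpha)\neq0$ for a non-zero $\alpha$ of type $(1,0)$, it must preserve each of them.
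\end{proof}

\section{The cameral cover}\label{sec:cover}

From now on $f$ is non-isotrivial. Let $W\subset\fS_k$ be the transitive group by which $\Gamma$ permutes the $V_i$. It defines a Galois cover $B'^{\reg}\to B^{\reg}$. Put $X'^{\reg}=X^{\reg}\times_{B^{\reg}}B'^{\reg}$, and let $B'$ and $X'$ be the normalisations of $B$ and $X$ in the function fields of these covers. We obtain a morphism $g:X'\to B'$ and a finite Galois cover
\[
X'\to X=X'/W,
\]
which we call the {\em cameral cover}. We also write $\sigma$ for the pullback of $\sigma$ to $X'$.

\subsection{Splitting the symplectic form}

Over $B'^{\reg}$ each $V_i$ defines a real subvariation of Hodge structure. Let $H_i\subset H_1(X_b,\RR)$ be the dual summand. The forms $dz_\gamma$ with $\gamma\in H_i$ span a complex subbundle $T_i^*\subset T^*B'^{\reg}$ of rank $h$, and the cotangent bundle is the direct sum of the $T_i^*$. As $T_i^*$ is spanned by closed forms, $B'^{\reg}$ is locally a product
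\begin{equation}\label{equ:locprod}
B_1\times\dots\times B_k,
\end{equation}
in such a way that $z_\gamma$ is a function on $B_i$ for $\gamma\in H_i$.

The elements of $E$ are flat over $B'^{\reg}$ and of type $(0,0)$. So those which preserve the integral lattice are endomorphisms of the abelian scheme $P'=P\times_{B^{\reg}}B'^{\reg}$ \cite[\textsection 4.4]{del}. The projection onto $V_i$ is a linear combination of such elements. In particular $T_i^*$ is an algebraic subbundle of the Lie algebra bundle $T^*B'^{\reg}$ of $P'$.

\begin{proposition}\label{prop:split}
There are closed holomorphic $2$-forms $\sigma_1,\dots,\sigma_k$ on $X'^{\reg}$ such that:
\begin{itemize}
\item[(1)] $\sigma=\sigma_1+\dots+\sigma_k$, and $W$ permutes the $\sigma_i$ as it permutes the $V_i$.
\item[(2)] Each $\sigma_i$ has rank $2h$ and vanishes on the fibres of $g$. The functions on $B_i$ are constant along its null foliation.
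\item[(3)] Each $\sigma_i$ is regular at infinity. In particular it extends holomorphically to the smooth locus of $X'$.
\end{itemize}
\end{proposition}
\begin{proof}
In (\ref{equ:angle}) take a basis which is a union of bases of the $H_i$, and set
\[
\sigma_{P,i}=\sum_{\gamma_a\in H_i}d\vartheta^a\wedge dz_{\gamma_a}.
\]
This does not depend on the basis of $H_i$, so it is a form on $P'$. In terms of (\ref{equ:locprod}) it is the pullback of the canonical symplectic form of $T^*B_i$. Thus it is closed, holomorphic and of rank $2h$.

An endomorphism $e\in E$ of $P'$ acts on $H_i$ by a real scalar $e_i$ and does not move the base. Therefore
\[
e^*\sigma_P=\sum_i e_i\,\sigma_{P,i}.
\]
The vectors $(e_1,\dots,e_k)$ span $\RR^k$, so $\sigma_{P,i}$ is a linear combination of forms $e^*\sigma_P$. By Lemma \ref{lem:nu} it is regular at infinity. Now put $\sigma_i=\frac1m\nu^*\sigma_{P,i}$. Since $\nu$ is \'etale and is defined over $B^{\reg}$, these forms have all the stated properties.
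\end{proof}

\subsection{The ramification divisor}

\begin{proposition}\label{prop:ram}
Suppose $k\ge2$. Then $X'\to X$ has a non-empty ramification divisor, and $h=1$. The inertia group of each component $R$ of the ramification divisor is generated by a transposition. Moreover $\sigma_i|_R\neq0$ for every $i$.
\end{proposition}
\begin{proof}
The group $W$ is transitive, hence non-trivial. Since $X$ is smooth and simply connected, purity of the branch locus shows that there is a ramification divisor.

Let $R$ be a component and let $\iota\ne1$ generate its inertia group. At a general point of $R$ the variety $X'$ is smooth, and $R$ maps locally isomorphically onto a hypersurface of $X$. A symplectic form restricted to a hypersurface has corank one, so
\begin{equation}\label{equ:rank}
\mathrm{rank}(\sigma|_R)=2n-2 .
\end{equation}
On the other hand $\iota$ fixes $R$ pointwise. So $\sigma_i|_R=\sigma_j|_R$ whenever $i$ and $j$ lie in the same cycle of $\iota$. If $\iota$ has $r$ cycles, counting fixed points, then $\sigma|_R$ is a sum of $r$ forms of rank at most $2h$. Comparing with (\ref{equ:rank}) gives
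\[
hk-1\le hr\le h(k-1).
\]
Hence $h=1$ and $r=k-1$, so $\iota$ is a transposition. Equality holds throughout, so none of the $r$ forms is zero.
\end{proof}

\begin{remark}
For a symmetric power $Y^k/\fS_k$ with $\dim Y=2h$, the cameral cover is $Y^k$. It is ramified only in codimension $2h$, which is possible because the quotient is singular.
\end{remark}

\section{Contraction of the branch divisor}\label{sec:branch}

For the rest of the paper, until \textsection\ref{sec:end}, we assume that $h=1$ and $k=n\ge2$. Let $D\subset X$ be the reduced branch divisor of the cameral cover. It is disjoint from $X^{\reg}$. Since $f$ is equidimensional, each component of $D$ maps onto a prime divisor of $B$. We will show that $D$ never contains the whole preimage of such a divisor. This is related to the classification of general singular fibres by Hwang and Oguiso \cite{ho}, but we argue directly with special coordinates.

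\subsection{Special coordinates along the ramification divisor}

Let $R\subset X'$ be a component of the ramification divisor, with inertia generator $\iota=(1\,2)$ say. Let $\Delta'\subset B'$ and $\Delta\subset B$ be its images. Choose a general point $x\in R$ and a small $\iota$-invariant neighbourhood $U$ of $b'=g(x)$. Then $U$ and $U\cap\Delta'$ are smooth and $U\setminus\Delta'\subset B'^{\reg}$. We use the same symbol for a function on $U$ and its pullback to $X'$.

\begin{lemma}\label{lem:coords}
We have the following:
\begin{itemize}
\item[(1)] The local monodromy around $\Delta'$ is trivial and the special coordinates extend holomorphically to $U$.
\item[(2)] The map $g$ is a submersion at $x$.
\item[(3)] $\Lambda$ extends to a bundle of lattices of rank $2n$ in $T^*U$.
\end{itemize}
\end{lemma}
\begin{proof}
The line bundle $T_i^*$ is algebraic and integrable, so it extends to a regular foliation near the general point $b'$ of $\Delta'$. Let $t_i:U\to\CC$ be a submersion defining this foliation, with $t_i(b')=0$. The form $\sigma_i$ is closed, $\sigma_i^2=0$, and $\sigma_i|_R\ne0$ at $x$. So near $x$ its null foliation is regular of codimension two and is transverse to $R$. The function $t_i$ is constant along this foliation, by Proposition \ref{prop:split}. Hence its zero set near $x$ is not $R$, which means that $\Delta'$ is not a leaf of $dt_i$. As $b'$ is general, the level sets of $t_i$ are transverse to $\Delta'$.

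For $\gamma\in H_i$, the form $dz_\gamma$ is locally a function of $t_i$ times $dt_i$. A loop around $\Delta'$ can be chosen inside a level set of $t_i$, so $dz_\gamma$ is single-valued on $U\setminus\Delta'$ and extends over $U$. Since $\gamma$ is determined by $dz_\gamma$, this proves (1). Every level set of $t_i$ meets $U\setminus\Delta'$. Therefore
\begin{equation}\label{equ:nondeg}
H_i\to\CC\,dt_i,\quad\gamma\mapsto dz_\gamma,\quad\text{is a real linear isomorphism at every point of $U$.}
\end{equation}

For $i\neq2$ choose a non-zero class in $H_i$ and let $z_i$ be its special coordinate. Since $\iota$ exchanges $H_1$ and $H_2$, the function $z_2=z_1\circ\iota$ is a special coordinate for $H_2$. By (\ref{equ:nondeg}), $dz_i$ is non-zero on $\Delta'$, hence on $R$ at the general point $x$. So $z_i$ is a coordinate on the local leaf space of $\sigma_i$, and near $x$ we can write
\[
\sigma_i=dz_i\wedge d\beta_i,\quad\quad\beta_2=\beta_1\circ\iota,
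\]
for holomorphic functions $\beta_i$. The differences $u=z_1-z_2$ and $v=\beta_1-\beta_2$ vanish on $R$. Up to a non-zero constant,
\[
\sigma^n=du\wedge dv\wedge d(z_1+z_2)\wedge d(\beta_1+\beta_2)\wedge\sigma_3\wedge\dots\wedge\sigma_n.
\]
If $u$ vanished to order two or more along $R$, then so would $du\wedge dv$. But $\sigma^n$ vanishes to order exactly one, because it is the pullback of a volume form and the ramification index is two. So $u$ is a local equation for $R$ at $x$.

By (\ref{equ:rank}), the forms $dz_1,dz_3,\dots,dz_n$ are linearly independent on $R$ at $x$. Together with the previous paragraph, this gives $dz_1\wedge\dots\wedge dz_n\ne0$ at $x$. The $z_i$ are pulled back from $U$, which has dimension $n$. It follows that $g$ is a submersion at $x$ and that, after shrinking $U$, the $z_i$ are coordinates on $U$. Thus $T^*U=\bigoplus\CC\,dt_i$, and (3) follows from (\ref{equ:nondeg}).
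\end{proof}

\begin{proposition}\label{prop:exc}
There is a prime divisor of $X$ which maps onto $\Delta$ and is not contained in $D$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:coords}(1), $P'$ has good reduction along $\Delta'$. So it extends to an abelian scheme $\overline P$ over a Zariski open set containing $b'$. Over $U$ this is $T^*U/\Lambda$, by Lemma \ref{lem:coords}(3). In particular $\sigma_P$ extends to a symplectic form on $\overline P|_U$.

By Lemma \ref{lem:coords}(2), $g$ has a section $s$ over an \'etale neighbourhood of $b'$. Over this neighbourhood $p\mapsto p+s$ is a birational map from $\overline P$ to $X'$. It pulls $\sigma^n$ back to $(\sigma_P+s^*\sigma)^n=\sigma_P^n$. The part of $\overline P$ lying over $\Delta'$ therefore defines a divisorial valuation of a finite extension of $\CC(X')$, along which $\sigma^n$ has order zero.

The restriction of this valuation to $\CC(X)$ is $e$ times a divisorial valuation $w$, where $e\ge1$ is the ramification index. The Hurwitz formula gives
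\[
1=e\,\big(1+\mathrm{ord}_w(\sigma^n)\big).
\]
Hence $e=1$ and $\mathrm{ord}_w(\sigma^n)=0$. Now $X$ is smooth and $\sigma^n$ is nowhere zero, so $\sigma^n$ has positive order along every exceptional divisor over $X$. Thus $w$ is given by a prime divisor on $X$ itself. This divisor maps onto $\Delta$. Since $e=1$ and $X'\to X$ is Galois, it is not in the branch locus.
\end{proof}

\subsection{The contraction}

A vertical divisor on $X$ is called {\em very exceptional} if every prime divisor of $B$ is the image of a prime divisor of $X$ which is not one of its components. By Proposition \ref{prop:exc}, $D$ is very exceptional. We use the following result of Birkar \cite[Theorem 1.8]{bir}. Suppose $(X,\Theta)$ is a $\QQ$-factorial dlt pair and $K_X+\Theta$ is $\RR$-linearly equivalent over $B$ to an effective very exceptional divisor $M$. Then a minimal model program over $B$ with scaling of an ample divisor terminates, and the transform of $M$ on the final model is zero.

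Recall that a finite morphism of normal varieties is {\em quasi-\'etale} if it is \'etale in codimension one.

\begin{corollary}\label{cor:contract}
There is a projective klt variety $Y$ with trivial canonical divisor which contains $X\setminus D$ as an open subset, with complement of codimension at least two. The cameral cover induces a quasi-\'etale cover $Y'\to Y$. The Picard number of $X$ is at least $3$.
\end{corollary}
\begin{proof}
Apply Birkar's theorem with $\Theta=M=\epsilon D$ for small $\epsilon>0$, and let $Y$ be the final model. Each step only contracts curves on which the transform of $D$ is negative, so it does not change $X\setminus D$. All components of $D$ are contracted, so the complement of $X\setminus D$ in $Y$ contains no divisor. The statements about $K_Y$ and $Y'$ follow.

Since $D\neq0$ and $D$ is contracted, $D$ is not nef over $B$. On the other hand it is trivial on a general fibre. Therefore $D$, an ample class on $X$ and the pullback of an ample class on $B$ are numerically independent.
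\end{proof}

\section{Products of K3 surfaces}\label{sec:k3}

\subsection{Decomposition of the cover}

We apply the singular Beauville-Bogomolov decomposition theorem \cite[Theorem 1.5]{hp} to $Y'$. It gives a quasi-\'etale cover
\[
A\times Y_1\times\dots\times Y_l\to Y',
\]
where $A$ is an abelian variety and each $Y_j$ is an irreducible Calabi-Yau or irreducible symplectic variety. This means that $Y_j$ has canonical singularities and that, on every quasi-\'etale cover of $Y_j$, the algebra of reflexive holomorphic forms is generated by a volume form or by a symplectic form respectively. Reflexive forms on these varieties extend to resolutions \cite{gkkp}, so they satisfy the K\"unneth formula.

\begin{proposition}\label{prop:k3}
There are projective K3 surfaces $S_1,\dots,S_n$ and a finite group $\Pi$ of automorphisms of $Z=S_1\times\dots\times S_n$ such that:
\begin{itemize}
\item[(1)] $X$ is birational to $Z/\Pi$, and $\sigma$ pulls back to a sum of symplectic forms on the factors.
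\item[(2)] $\Pi$ permutes the factors transitively, and no element other than the identity acts on one factor only.
\item[(3)] There are elliptic fibrations $\pi_j:S_j\to\PP^1$, permuted by $\Pi$, such that $f$ is birational to the quotient of $\pi_1\times\dots\times\pi_n$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $Z_0=A\times\prod Y_j$. The $Y_j$ have no $1$-forms, so the pullback of $\sigma$ is a sum of $2$-forms on the factors, each of them non-degenerate. In particular every $Y_j$ is symplectic.

The cover $Z_0\to Y$ is \'etale over $X\setminus D$. Let $L$ be a component of the preimage of a general fibre $X_b$. It is a Lagrangian abelian variety in the smooth locus of $Z_0$, and $H^1(L,\QQ)=V$. Classes pulled back to $L$ from $H^1(A,\QQ)$ are invariant under a subgroup of finite index in $\Gamma$, so they vanish. Hence $L$ maps to a point of $A$. As $L$ is Lagrangian, this forces $A=0$.

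Each $\sigma_i$ now pulls back to a linear combination of the symplectic forms of the $Y_j$. It has rank two, so it is a multiple of just one of them, and the corresponding $Y_j$ is a surface. Since $\sum\sigma_i$ is non-degenerate, we have $l=n$, and we may number the factors so that $\sigma_j$ comes from $Y_j$.

The minimal resolution of any quasi-\'etale cover of $Y_j$ is a K3 surface. If the cover is Galois then its group acts symplectically, so has order at most $960$ \cite{muk}. We may therefore replace each $Y_j$ by its maximal quasi-\'etale cover. Then $Z_0$ has no non-trivial quasi-\'etale covers, so $Z_0\to Y$ is Galois. Its group $\Pi_0$ permutes the $\sigma_j$ transitively. It therefore permutes their null foliations, and so permutes the factors.

Let $N_j\subset\Pi_0$ be the subgroup acting on $Y_j$ only. It preserves $\sigma_j$, so the minimal resolution $S_j$ of $Y_j/N_j$ is a K3 surface. The group $\Pi=\Pi_0/\prod N_j$ acts on $Z=\prod S_j$ and satisfies (1) and (2).

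The group $\Pi_0$ acts freely over $X\setminus D$, so the preimage of a general fibre of $f$ is not affected by these resolutions. Its components in $Z$ are again abelian varieties $L$ of dimension $n$, on which every $\sigma_j$ vanishes. The image of $L$ in $S_j$ thus has dimension at most one. It follows that $L$ is the product of these images, and that each of them is a smooth curve of genus one. Such a curve is a fibre of an elliptic fibration $\pi_j:S_j\to\PP^1$. The varieties $L$ form a connected family and $Pic(S_j)$ is discrete, so $\pi_j$ does not depend on $L$. Since $\Pi$ permutes the varieties $L$, we obtain (3).
\end{proof}

\subsection{The finite group}

We now make use of the fact that $Z/\Pi$ is birational to a smooth hyperk\"ahler manifold. An element of $\Pi$ is called a {\em reflection} if its fixed locus has a component of codimension two. The fixed locus of any other non-trivial element has codimension at least four, since $\Pi$ is symplectic. The argument for the next lemma goes back to Verbitsky \cite{ver}.

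\begin{lemma}\label{lem:refl}
The group $\Pi$ is generated by reflections. Every point of $Z$ with non-trivial stabiliser is fixed by a reflection.
\end{lemma}
\begin{proof}
Let $\widetilde X\to Z/\Pi$ be a $\QQ$-factorial terminalisation \cite{bchm}. Then $\widetilde X$ and $X$ are birational minimal models, so they are connected by flops \cite{kaw}. Flops of projective $\QQ$-factorial terminal symplectic varieties preserve smoothness \cite{nam}. So $\widetilde X$ is a symplectic resolution of $Z/\Pi$, and it is simply connected because $X$ is. Symplectic resolutions are semismall \cite{kal}. In particular, the image of every exceptional divisor has codimension two.

Let $\Pi_r$ be the normal subgroup generated by the reflections. The cover $Z/\Pi_r\to Z/\Pi$ is \'etale outside a set of codimension at least four. The induced cover of $\widetilde X$ is therefore \'etale in codimension one, hence trivial. This shows that $\Pi=\Pi_r$.

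Suppose that $z\in Z$ is fixed by no reflection. Near the image of $z$, the singular locus of $Z/\Pi$ has codimension at least four, so no exceptional divisor lies over this point. Since $Z/\Pi$ is $\QQ$-factorial, the exceptional locus of the resolution is a divisor. Thus $Z/\Pi$ is smooth at the image of $z$. By the Chevalley-Shephard-Todd theorem the stabiliser of $z$ is generated by elements fixing a hypersurface, so it is trivial.
\end{proof}

By Proposition \ref{prop:k3}(2), a reflection must exchange two factors and act trivially on the others. It therefore has the form
\[
r_{ij}(a):(x_i,x_j)\mapsto(a\,x_j,\;a^{-1}x_i)
\]
for an isomorphism $a:S_j\to S_i$. Join $i$ to $j$ if such a reflection exists. The resulting graph is connected, because $\Pi$ is transitive and generated by reflections. Choose one reflection for each edge of a spanning tree, and use these to identify all the $(S_j,\sigma_j,\pi_j)$ with a single elliptic K3 surface $\pi:S\to\PP^1$. Then
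\begin{equation}\label{equ:sym}
Z=S^n,\quad\quad\fS_n\subset\Pi .
\end{equation}

\begin{proposition}\label{prop:sym}
If $n\ge3$, then $\Pi=\fS_n$.
\end{proposition}
\begin{proof}
Let $K$ be the set of $a\in Aut(S)$ with $r_{12}(a)\in\Pi$. By (\ref{equ:sym}), this is equivalent to $(a,a^{-1},1,\dots,1)\in\Pi$, and the reflections in $\Pi$ are exactly the $r_{ij}(a)$ with $a\in K$. By Lemma \ref{lem:refl} it suffices to show that $K=\{1\}$.

For $a,b\in K$, the commutator of $(a,a^{-1},1,\dots)$ and $(b,1,b^{-1},\dots)$ acts on the first factor only, so it is trivial. Thus $a$ and $b$ commute, and $K$ is a finite abelian group of symplectic automorphisms of $S$. Moreover $\Pi$ contains every element of $K^n$ whose entries have product $1$. A point of $S^n$ whose coordinates lie in distinct $K$-orbits is fixed by no reflection. By Lemma \ref{lem:refl}, such a point has trivial stabiliser. We will contradict this if $K\ne\{1\}$, using the fact that a symplectic automorphism of finite order of a K3 surface has at least two fixed points \cite{nik}.

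Suppose that $K$ is cyclic, with generator $a\neq 1$. Choose distinct fixed points $x_1,x_2$ of $a$. Each of them is a whole $K$-orbit. For general $x_3,\dots,x_n$, the point $(x_1,\dots,x_n)$ has coordinates in distinct orbits and is fixed by $(a,a^{-1},1,\dots,1)$. This is a contradiction.

Suppose that $K$ is not cyclic. Then it contains a subgroup $\langle a,b\rangle\cong(\ZZ/p)^2$ for some prime $p$. Choose fixed points $x_1,x_2,x_3$ of $a$, $b$, $ab$ respectively. The stabiliser in $K$ of a point of $S$ is a finite abelian subgroup of $SL_2(\CC)$, so it is cyclic and has at most one subgroup of order $p$. Points in the same orbit have the same stabiliser, so $x_1,x_2,x_3$ lie in distinct orbits. Adding general remaining coordinates gives a point fixed by $(a,b,(ab)^{-1},1,\dots,1)$, which is again a contradiction.
\end{proof}

\subsection{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
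By Proposition \ref{prop:product}, the hypothesis means that $h=1$ and $k=n\ge2$. Part (1) is contained in Corollary \ref{cor:contract}. Part (2) follows from Proposition \ref{prop:k3} and (\ref{equ:sym}). Here $\pi$ is non-isotrivial, because the general fibre of $f$ is isogenous to a product of fibres of $\pi$ and $G$ is non-trivial. Part (3) is Proposition \ref{prop:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Propositions \ref{prop:product} and \ref{prop:ram} show that $G\cong(Sp_{2h})^k$ with $h=1$ or $k=1$. It remains to realise these pairs. The Hilbert scheme of $n$ points on a non-isotrivial projective elliptic K3 surface gives $(h,k)=(1,n)$. For $n\ge 2$, consider the Beauville-Mukai system of a primitively polarised K3 surface of genus $n$ and Picard number one (see \cite[Example 2.6]{var2}). It is non-isotrivial and its total space has Picard number two. By Theorem \ref{thm:main2}(1) it gives $(h,k)=(n,1)$.
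\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorems \ref{thm:main1} and \ref{thm:main2} give $G=Sp(V_\CC)$. The Mumford-Tate group of a very general fibre contains $G$ \cite{and} and the scalars, and it is contained in $GSp(V)$. So it equals $GSp(V)$. The remaining statements follow by taking invariants in $End(V)$ and $\wedge^2V$.
\end{proof}

\end{document}
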